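\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\def\D{{\mathrm D}}
\def\F{{\mathbb F}}
\def\Aut{{\mathrm{Aut}}}
\def\Out{{\mathrm{Out}}}
\def\PSL{{\mathrm{PSL}}}
\def\Sol{{\mathrm{Sol}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The Divisibility Graph of an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Divisibility Graph} of a finite group records which of its non-trivial conjugacy class lengths divide one another. Camina and Camina asked how many connected components it can have. We prove that this number is bounded by an absolute constant.
\end{abstract}

\maketitle

\noindent{\small{\sc Keywords:}\quad Divisibility Graph, Conjugacy Class Length, Finite Group}

\section{Introduction}

Let $X$ be a set of positive integers. Its \emph{divisibility graph} has the elements of $X$ other than $1$ as vertices, two of them being adjacent if one is a multiple of the other. When $X$ is the set of conjugacy class lengths of a finite group $G$, this is the \emph{Divisibility Graph} $\D(G)$. Camina and Camina \cite[Question~7]{CC} asked how many connected components $\D(G)$ can have. The common divisor graph on the same vertices has at most two components \cite{BHM}, but it has more edges, so this gives no bound.

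So far the question has been studied for particular families. Abdolghafourian and Iranmanesh treated the symmetric and alternating groups \cite{AI1} and the groups $\PSL(2,q)$ and $Sz(q)$ \cite{AI2}. The main theorem of Abdolghafourian, Iranmanesh and Niemeyer \cite{AIN}, which is our starting point, concerns groups of Lie type in odd characteristic. For the groups considered there, it states that at most one component has more than one vertex; the other components come from certain maximal tori. May and Yang \cite{MY} dealt with groups of Lie type in characteristic $2$, where further components with two vertices appear, and with Frobenius groups. They left the question open for $2$-Frobenius and quasi-Frobenius groups. Khoshnevis and Mostaghim \cite{KM} treated F-groups. We know of no earlier general bound, even for soluble groups. Here we prove one with no hypothesis on the group.

\begin{theorem}\label{main}
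There is an absolute constant $k$ such that, for every finite group $G$, the Divisibility Graph $\D(G)$ has at most $k$ connected components.
\end{theorem}

The proof uses the classification of the finite simple groups. We do not compute a value of $k$. The first example below shows that $k\ge6$. We expect that $6$ is the correct value, but we have not proved this.

The theorem may be compared with results on two other graphs. The \emph{Prime Graph} of a finite group has at most six components, by work of Williams \cite{Wi} and Kondrat'ev \cite{Ko}. If the centre is trivial, these correspond to the conjugacy classes of components of the \emph{Commuting Graph} \cite[Theorem~3.7]{MP}. Neither result implies Theorem~\ref{main}, because commuting elements of the same prime order can lie in different components of $\D(G)$.

\subsection{Examples}
We describe vertices by centraliser orders. In the Janko group $J_4$ the numbers $23,29,31,37,43$ are isolated vertices \cite{Atlas}, so there are at least six components. For $\mathrm{PGL}(2,7)$ the components are $\{6,12\}$, $\{8,16\}$ and $\{7\}$. Thus the shape of the graph described in \cite{AIN} does not extend to all groups. Finally, let the extraspecial group of order $27$ and exponent $3$ act faithfully on $\F_7^3$. The semidirect product has trivial centre and connected Prime Graph, but its Divisibility Graph has the two components $\{27\}$ and $\{21,63,343,1029\}$.

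\section{Background}

Throughout, $G$ is a finite group, $Z=Z(G)$ and $H=G/Z$. We write $X^\#=X\setminus\{1\}$, and $F(X)$ and $\Sol(X)$ denote the Fitting subgroup and the soluble radical of a group $X$. For $x\in H^\#$ with preimage $\hat x\in G$ put $c(x)=|C_G(\hat x):Z|$, so that $\hat x$ has class length $|H|/c(x)$. We call $x,y\in H^\#$ \emph{equivalent}, written $x\approx y$, if these class lengths lie in the same component. In this way we regard the components as subsets of $H^\#$.

\emph{Bounded} always means bounded by an absolute constant. A subset of $H^\#$ is \emph{negligible} if it meets boundedly many components. To \emph{discard} it is to exclude these components from further consideration. The remaining components, and their elements, \emph{survive}.

A \emph{pair} $(x,y)$ in a group consists of commuting elements of distinct prime orders, each being a \emph{partner} of the other. Unless stated otherwise, their orders are called $r$ and $s$. The \emph{$r$-rank} of a group is the largest rank of an elementary abelian $r$-subgroup. An $r$-group of rank $1$ is cyclic or generalised quaternion. If $x\in X$ has order $r$ and $C_X(x)$ has $r$-rank $1$, then so has $X$, and all subgroups of order $r$ in $X$ are conjugate. We use these facts, and the standard properties of coprime action \cite{Go}, without comment.

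\begin{lemma}\label{basic}
Let $x,y\in H^\#$.
\begin{enumerate}
\item The element $x$ is equivalent to its non-trivial powers. If $x$ and $y$ commute and have coprime orders, then $x\approx xy\approx y$.
\item The number $c(x)$ is the order of the kernel of the homomorphism $C_H(x)\to Z$, $h\mapsto[\hat x,\hat h]$. The image has exponent dividing $|x|$.
\item If $(x,y)$ is a pair and $C_H(xy)$ has $r$-rank $1$, then $c(xy)_r=|C_H(xy)|_r$.
\item If $c(x)$ and $c(y)$ are $\{r,s\}$-numbers with equal $r$-parts, then $x\approx y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Lemma~4]{AIN}, and (2) and (4) are clear. In (3), if $h\ne1$ is an $r$-element of $C_H(xy)$, then $h$ and $xy$ are powers of $hy$, so their preimages commute.
\end{proof}

\begin{lemma}\label{fixed}
\begin{enumerate}
\item An elementary abelian $r$-group acting on a non-trivial $r'$-group has a subgroup of index at most $r$ with a non-trivial fixed point.
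\item Let $x$ have prime order and normalise an abelian $p'$-group $B$. If $V$ is an $\F_pB\gen x$-module on which $[B,x]$ acts non-trivially, then $C_V(x)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard. In (2), $x$ moves some weight space of $B$ on $V\otimes\overline\F_p$. Take the sum of the $\gen x$-orbit of a non-zero vector in that space.
\end{proof}

\begin{lemma}\label{lift}
Let $(x,y)$ be a pair in a finite group $X$, let $g=xy$, and let $M\unlhd X$ with $C_M(g)=1$.
\begin{enumerate}
\item The group $M$ is soluble of bounded Fitting height.
\item We have $gM=g^M$, and $C_X(g)$ maps isomorphically onto $C_{X/M}(gM)$.
\item Every $r'$-subgroup of $C_{X/M}(xM)$ containing $yM$ is the image of an $r'$-subgroup of $C_X(x)$ containing $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite group with a fixed-point-free automorphism is soluble \cite{Ro}. The Fitting height of a soluble group is bounded in terms of the composition length of a Carter subgroup \cite{Da}, and $\gen g$ is a Carter subgroup of $M\gen g$. This gives (1). Part (2) follows from $|g^M|=|M|$.

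For (3) we may assume by induction that $M$ is elementary abelian. If $r\nmid|M|$, use coprime action. Otherwise the given subgroup lifts to an $r'$-subgroup $Y$ containing $y$, which normalises the $r$-group $Q=M\gen x$. We have $C_M(y)=1$, since otherwise $x$ would have a fixed point on it. Hence $C_Q(Y)\le C_Q(y)=\gen x$. As $C_Q(Y)$ covers $Q/M$, it equals $\gen x$.
\end{proof}

\begin{lemma}\label{rank2}
Let $R$ be a Sylow $r$-subgroup of a finite group $X$. There is $z\in Z(R)$ with the following property. Apart from the generators of at most three classes of subgroups, every $x$ of order $r$ whose centraliser has $r$-rank at most $2$ is of one of two types.
\begin{enumerate}
\item[(I)] The prime $r$ is odd, $R$ is metacyclic, and $\Omega_1(R)$ is central of order $r^2$ and contains a conjugate of $x$.
\item[(II)] The element $x$ is not an $r$-th power in $X$, the order of $z$ is $r$, and every elementary abelian subgroup of order $r^2$ containing $x$ contains a conjugate of $z$.
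\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $C_R(x)$ is a Sylow subgroup of $C_X(x)$. If $R$ has no normal subgroup $U$ of type $(r,r)$, then it is cyclic or a $2$-group of maximal class, and it has at most three classes of subgroups of order $r$. Otherwise choose such a $U$, and $1\ne z\in U\cap Z(R)$.

If $U$ is central, the rank condition gives $x\in U=\Omega_1(R)$. For $r=2$ this leaves three subgroups, and for odd $r$ it gives (I) by \cite[III.11.6]{Hu}. If $U$ is not central, its subgroups of order $r$ form two $R$-classes. If $x\notin U$, then $x$ lies outside the subgroup $C_R(U)$ of index $r$. Now (II) follows, since every $r$-subgroup of $C_X(x)$ is conjugate in $C_X(x)$ to a subgroup of $C_R(x)$.
\end{proof}

Let $P$ be a normal $p$-subgroup of $H$. An element $x$ of prime order $r\ne p$ is \emph{singular} if $C_P(x)\ne1$. The first part of the next lemma adapts a connectivity argument familiar from signaliser functor theory.

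\begin{lemma}\label{singular}
Suppose that $P\neq1$, and fix a prime $r\ne p$.
\begin{enumerate}
\item The singular elements of order $r$ whose centraliser has $r$-rank at least $3$ are all equivalent.
\item The singular elements of order $r$ whose centraliser is an $\{r,p\}$-group form a negligible set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be an elementary abelian $r$-subgroup of rank at least $3$, and let $x\in B$ be singular. By Lemma~\ref{fixed} there is $w\in C_P(x)^\#$ with $|B:C_B(w)|\le r$, and all elements of $C_B(w)^\#$ are equivalent to $x$. Two such subgroups meet non-trivially, so the singular elements of $B$ are all equivalent.

Now let $B$ lie in a fixed Sylow subgroup $R$, and fix $U\unlhd R$ of type $(r,r)$. The group $C_B(U)U$ is elementary abelian of rank at least $3$. Both $C_B(U)$ and $U$ are non-cyclic, so both contain singular elements. Hence $x$ is equivalent to a fixed singular element of $U$.

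(2) By (1) and Lemma~\ref{rank2} we may assume that $x$ has type (I) or (II). In type (I), Lemma~\ref{basic}(2) leaves at most three values for $c(x)_r$. In type (II), take $w\in C_P(x)$ of order $p$. Either $C_H(xw)$ has $r$-rank $2$, and then $x\approx w\approx z$, or $c(xw)_r=r$. Now apply Lemma~\ref{basic}(4).
\end{proof}

\subsection{The simple groups}
Let $S$ be a non-abelian finite simple group. We say that $S$ has \emph{large degree} if it is alternating of degree $n$, or classical of dimension $n$, where $n$ exceeds a suitable absolute constant. Otherwise $S$ has bounded order or is of Lie type of bounded rank.

For $S$ of Lie type over $\F_q$, let $p_0$ be the characteristic and $S^*$ the group of inner-diagonal automorphisms. Maximal tori are taken in $S^*$. They cover $S^*/S$, so $S^*$-classes of maximal tori and of semisimple elements are $S$-classes. We need the following consequences of the standard descriptions of automorphisms and their centralisers; see \cite[Chapters~2 and~4]{GLS}, \cite[Chapter~3]{BG} and \cite{Ca}.

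\begin{enumerate}
\item[(S1)] In Lie type, an automorphism $x$ of prime order $r$ is unipotent, semisimple, or a field, graph or graph-field automorphism. It is a field automorphism if $r\nmid|S|$. Unless $x$ is unipotent or regular semisimple, $|C_S(x)|$ is divisible by $6$ or by $10$. If $x$ is regular semisimple with maximal torus $T$, then $C_{S^*}(x)/T$ is an $r$-group. Moreover $C_{S^*}(x)=T$ and $x\in S$, unless $S=\PSL^\pm(r,q)$.
\item[(S2)] In bounded rank there are boundedly many $S$-classes of maximal tori, of unipotent elements, and of automorphisms of order at most $5$. Also $\Out(S)$ has a cyclic subgroup of bounded index.
\item[(S3)] In large degree, every automorphism of order $2$, $3$ or $5$ centralises elements of $S$ of each of these orders that have bounded support. In a classical group this means a fixed space of bounded codimension. Such elements form boundedly many classes.
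\item[(S4)] In a classical group of large degree, a maximal torus $T$ splits the natural module into \emph{blocks} and possibly one further $1$-space. A block, of dimension $e$ or $2e$, carries a cyclic group of order $q^e\pm1$. The group $T\cap S$ arises from the product of these by taking a subgroup with cyclic quotient and factoring out scalars. If $T$ contains a regular element of prime order $r\ge7$, $r\ne n$, then $r\nmid n$, and apart from a summand of dimension at most $2$ there are $m<r$ blocks, all of one type, whose cyclic groups have order divisible by $r$. If $n$ is prime, the regular semisimple elements of order $n$ generate at most two classes of subgroups.
\item[(S5)] In a classical group of large degree, if $y$ is an automorphism of prime order other than $p_0$ and $C_S(y)$ has $p_0$-rank $1$, then the elements of order $p_0$ in $C_S(y)$ are root elements. These form boundedly many classes and have insoluble centralisers.
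\item[(S6)] The field, graph and graph-field automorphisms of a given prime order generate boundedly many $S^*$-classes of subgroups, provided that in orthogonal groups of large degree we omit those induced by similarities. A field automorphism of prime order at least $5$ normalises, and acts non-trivially on, both an abelian $p_0$-subgroup and an abelian $p_0'$-subgroup of $S$.
\end{enumerate}

An element $x$ of prime order $r$ in a finite group $X$ is \emph{small} if $X$ has $r$-rank $1$ and $C_X(x)$ does not involve $A_8$. The second condition holds if $C_X(x)$ is soluble or has $2$-rank at most $1$.

\begin{lemma}\label{small}
Let $\rho$ be a set of orders of small elements of a finite group $X$. If $X$ has no element of order $rs$ for distinct $r,s\in\rho$, then $|\rho|$ is bounded. Consequently there is a bounded set of small elements such that every small element commutes with a conjugate of one of them.
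\end{lemma}

\begin{proof}
We may assume that $2\notin\rho$. If $X$ were $r$-soluble for three primes $r\in\rho$, a Hall subgroup for these primes would have cyclic Sylow subgroups. It would be metacyclic and so contain an element of forbidden order. (This is a case of Lucido's three primes lemma \cite{Lu}.) So we may assume that each $r\in\rho$ divides the order of a non-abelian factor $S=Y/Y_0$ of a fixed chief series. This factor is simple. Since $\Out(S)$ is soluble, all higher non-abelian factors are involved in $C_{X/Y_0}(S)$. Therefore $S$ is the same for all $r\in\rho$.

Let $x$ have order $r\in\rho$. By Burnside's theorem $C_X(x)$ has a normal $r$-complement. If $r$ divided $|Y_0|$, the Frattini argument would show that $C_Y(x)$ covers $S$, which is impossible. So $r\nmid|Y_0|$, the image of $x$ is small in $S$, and we may assume that $X=S$.

Groups of bounded order are harmless. In bounded rank, each $r\ne p_0$ divides $|T\cap S|$ for one of boundedly many tori $T$, and each torus accounts for at most one $r\in\rho$. In large degree, $x$ is an $r$-cycle with $n-r<8$, or it acts non-trivially on just one block, of bounded codimension. In the latter case the order of $q$ modulo $r$ takes boundedly many values, and primes with the same value divide the order of a common cyclic subgroup. This bounds $|\rho|$. For the last assertion take $\rho$ maximal.
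\end{proof}

Fix a prime $p$. An automorphism $x$ of $S$ of prime order $r\ne p$ is \emph{narrow} if $C_S(x)$ is an $\{r,p\}$-group, and \emph{wide} otherwise.

\begin{lemma}\label{narrow}
\begin{enumerate}
\item There is a bounded set $\mathcal B\subseteq S$ such that each wide $x$ begins a sequence $x,x_1,\dots,x_j$ in which consecutive terms are partners, each $x_i$ is a $p'$-element of $S$, and $x_j$ is $S$-conjugate into $\mathcal B$.
\item The order of a narrow automorphism divides $|S|$. Two narrow automorphisms are never partners.
\item There is a bounded set $\pi_0$ of primes such that the following holds for narrow $x$ of order $r\notin\pi_0$. We have $x\in S$, the Schur multiplier of $S$ is an $r'$-group, and $C_S(x)$ is abelian. The group $\Omega=\Omega_1(O_r(C_S(x)))$ has rank at least $3$, each of its non-cyclic subgroups contains a wide element, and it is centralised by all $r$-elements of $C_{\Aut(S)}(x)$.
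\item Consider the narrow $x$ which commute with some $y\in\Aut(S)$ such that $y^p=1$ and $C_{S\gen x}(y)$ has $r$-rank $1$, where $r=|x|$. These elements generate boundedly many $S$-classes of subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
(2) The first claim follows from (S1). Let $(x,y)$ be a pair of narrow automorphisms. Neither lies in $S$, so $S$ is of Lie type. If neither is regular semisimple, (S1) forces $p=2$ and $\{r,s\}=\{3,5\}$. But the centraliser of such an outer automorphism of order $5$ has order divisible by $3$, unless $S$ is a Suzuki group, and then $3\nmid|S|$. If $y$ is regular semisimple, then $S=\PSL^\pm(s,q)$ and $x\notin S^*$. So $6$ divides $|C_S(x)|$ and $\{r,p\}=\{2,3\}$. Then $s\ge5$ and $C_S(x)$ is insoluble, a contradiction.

The other parts are trivial for groups of bounded order, so we exclude these. An automorphism $x$ of prime order $r\ge7$ then satisfies one of the following.
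\begin{enumerate}
\item[(i)] The order of $C_S(x)$ is divisible by $6$ or by $10$, so $x$ is not narrow.
\item[(ii)] The element $x$ is unipotent.
\item[(iii)] The group $S$ is alternating and $x$ lies in one of boundedly many classes, or $x$ is regular semisimple and its torus lies in one of boundedly many classes.
\item[(iv)] The element $x$ is regular semisimple as in (S4), with $r\neq n$ and $m\ge5$.
\end{enumerate}
For alternating groups, note that four $r$-cycles or four fixed points give (i).

In (iv), a non-cyclic subgroup of prime exponent in $T$ meets the kernel of any root non-trivially, so it contains a non-regular element of prime order. If a prime $s$ divides $q^e\pm1$, the order of the cyclic groups on the $m$ blocks, then $T\cap S$ has $s$-rank at least $m-2\ge3$. For any other $s$, the $s$-elements of $T\cap S$ act trivially on these blocks. Hence $T\cap S$ contains a non-regular element of order $s$ for every prime $s$ dividing its order.

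(1) By (S2) and (S3) we can choose $\mathcal B$ to serve all wide automorphisms of order at most $5$, and so that every $p'$-element of $S$ of order $2$, $3$ or $5$ is conjugate into $\mathcal B$ or has a partner which is. This also settles (i), and with it all non-regular semisimple elements. A wide $x$ in (ii) or (iv) has a non-regular semisimple partner in $S$ of order other than $p$. For (iii), add to $\mathcal B$ a suitable partner for each alternating class. For each torus $T$ add elements of $T\cap S$ of two distinct prime orders other than $p$, or of one such order if only one occurs.

(3) Each torus in (iii) accounts for at most one order of a narrow element of $S$. So, outside a bounded set of orders, a narrow $x$ is as in (iv). The order of the multiplier divides $n$ or $4$, and only the last claim remains to be proved. An $r$-element centralising $x$ is induced by a semilinear map. It fixes each of the $m<r$ blocks, and hence centralises the subgroup of order $r$ in each cyclic factor of the torus.

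(4) If $r\le5$, then $S$ does not have large degree by (S3), and (S2) applies. Alternating groups are covered by (iii), and unipotent elements by (S2) and (S5). The case $r=n$ gives boundedly many classes. So let $x\in S$ be regular semisimple with $C_{S^*}(x)=T$.

If $y\in S^*$, then $y\in T$, so $S$ has $r$-rank $1$. The same conclusion holds if $S$ is orthogonal of large degree and $y$ is induced by a similarity, since $y$ then centralises the restriction of $x$ to each block, which forces $m=1$. In these cases we may replace $y$ by $1$. By (S6) it is now enough to treat one fixed $y$. Each $x$ in question is small in $C_S(y)$, and its centraliser is an $\{r,p\}$-group. By Lemma~\ref{small} there are boundedly many values of $r$, and each determines $\gen x$ up to conjugacy.
\end{proof}

\section{Proof of the main theorem}

In Section~\ref{s:pure} we bound the number of components which contain no pair. In Section~\ref{s:thin} we study components whose pairs have centralisers of rank $1$. Sections~\ref{s:two}, \ref{s:ab} and~\ref{s:nonab} then bound the number of components containing a pair, in three cases determined by $F(H)$ and $F(H/F(H))$.

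\subsection{Components without pairs}\label{s:pure}

\begin{lemma}\label{pure}
Boundedly many components contain no pair.
\end{lemma}

\begin{proof}
Such a component $\Gamma$ consists of all $x$ for which $C_H(x)$ is an $r$-group, for one prime $r$. We bound the number of these primes.

Choose $x\in\Gamma$ with $C=C_H(x)$ of maximal order. Let $\hat C$ be the Sylow $r$-subgroup of the preimage of $C$ in $G$, and put $Z_x=[\hat x,\hat C]\le Z$. The elements $u\in C$ with $[\hat u,\hat C]\le Z_x$ form a subgroup $E$ which contains $x$ and is normal in $N_H(C)$. For $u\in E^\#$, Lemma~\ref{basic}(2) shows that $c(x)=|C|/|Z_x|$ divides $c(u)$, so $u\in\Gamma$. A Sylow $r$-subgroup of $N_H(C)$ centralises some such $u$. By maximality, $C$ is a Sylow subgroup of $H$.

Let $\tilde G=G/Z_xO_{r'}(F(G))$, and let $\tilde R$, $\tilde F$ and $\tilde Z$ be the images of $\hat C$, $F(G)$ and $Z$. Then $\tilde R$ is a Sylow $r$-subgroup, $\tilde F$ is a normal $r$-subgroup, and $\tilde G/\tilde F$ is the group $X=H/F(H)$, which does not depend on $r$. The elements of $Z(\tilde R)\setminus\tilde Z$ come from $E^\#$. So by coprime action,
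\begin{equation}\label{eq:pure}
C_{\tilde G}(u)\ \text{is an $r$-group for all}\ u\in Z(\tilde R)\setminus\tilde Z.
\end{equation}
If $Z(\tilde R)\le\tilde F$, then $x\in F(H)$, so $F(H)$ is a non-trivial $r$-group. This happens for at most one $r$. Otherwise choose $u\in Z(\tilde R)$ whose image $\bar u\in X$ has order $r$.

We claim that $C_X(\bar u)$ is an $r$-group. Let $D\ge\tilde R$ be its preimage. The $D$-conjugates of $u$ centralise $\tilde F$, so they lie in $uZ(\tilde F)$ and commute with one another. Their number is prime to $r$. Their product is therefore an $r$-element outside $\tilde F$ which is centralised by $D$, and the claim follows from \eqref{eq:pure}.

Fix a minimal normal subgroup $W$ of $X$, independently of $r$. Suppose that $W$ is a $t$-group. Its preimage in $H$ is not nilpotent, so $W$ acts non-trivially on a chief factor $V$ of $H$ inside $O_p(H)$, for some $p\ne t$. If $r\notin\{p,t\}$, then $\bar u$ has no non-trivial fixed point on $W$ or on $V$, contrary to Lemma~\ref{fixed}(2).

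Suppose instead that $W$ is a product of copies of a non-abelian simple group $S$, and take $p\nmid|G|$ in Lemma~\ref{narrow}. By the claim, $\bar u$ normalises $S$ and is narrow on it. Assume that $r\notin\pi_0$. The image of $C_{\tilde G}(\tilde F)$ in $X$ is normal and contains $\bar u$, so it contains $W$. As the multiplier of $S$ is an $r'$-group, $W$ lifts isomorphically to a normal subgroup of $\tilde G$. By Lemma~\ref{narrow}(3), $N_{\tilde R}(S)$ centralises a wide element $b\in S$ of order $r$. The product of the $\tilde R$-conjugates of $b$ lies in $Z(\tilde R)\setminus\tilde Z$ and centralises $C_S(b)$. This contradicts \eqref{eq:pure}, so $r\in\pi_0$.
\end{proof}

\subsection{Thin components}\label{s:thin}

A component $\Gamma$ is \emph{thin} if it contains a pair and, for every pair $(x,y)$ in it, all Sylow subgroups of $C_H(xy)$ have rank at most $1$. It \emph{avoids} a normal subgroup $M$ if no member of a pair in $\Gamma$ lies in $M$. In that case $C_M(xy)=1$ for every such pair, since an element of prime order in $C_H(xy)$ is a partner of $x$ or of $y$. The images in $X=H/M$ of the pairs in $\Gamma$ are called \emph{$\Gamma$-pairs}.

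\begin{lemma}\label{thin}
Let $\Gamma$ be thin and avoid $M$, and let $(x,y)$ be a $\Gamma$-pair in $X$.
\begin{enumerate}
\item The class of $xy$ determines $\Gamma$ among the thin components avoiding $M$. The Sylow subgroups of $C_X(xy)$ have rank at most $1$, every pair in $C_X(xy)$ is a $\Gamma$-pair, and $|C_X(xy)|=c(g)$ for some $g\in\Gamma$.
\item If $Y$ is an $r'$-subgroup of $C_X(x)$ containing $y$, then $(x,w)$ is a $\Gamma$-pair for every $w\in Y$ of prime order. In particular, the Sylow subgroups of $Y$ have rank at most $1$.
\item A given element of $X$ belongs to a $\Gamma$-pair for only boundedly many thin components $\Gamma$ avoiding $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemmas~\ref{lift}(2) and~\ref{basic}. In (2), Lemma~\ref{lift}(3) gives a preimage of $w$ of prime power order which commutes with the lift of $x$. It has prime order because $\Gamma$ avoids $M$. For (3), fix $y$ and choose one $x$ for each $\Gamma$. These elements are small in $C_X(y)$, and by (1) no two of them have commuting $C_X(y)$-conjugates. Apply Lemma~\ref{small}.
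\end{proof}

Of course (2) also holds with $x$ and $y$ interchanged. By (3), to bound a family of thin components avoiding $M$ it suffices to find boundedly many classes in $X$ such that each $\Gamma$ has a $\Gamma$-pair meeting one of them.

\begin{lemma}\label{top}
Let $\sigma$ be a set of at most two primes, and let $W$ be the socle of $X=H/\Sol(H)$. Consider the thin components $\Gamma$ which avoid $\Sol(H)$ and have the following property: if $W$ is simple, every field automorphism in a $\Gamma$-pair has order in $\sigma\cup\{2,3\}$. Their number is bounded.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a $\Gamma$-pair. By Lemma~\ref{lift}(1) we have $C_W(xy)\ne1$, so we may assume that $y\in W$. As $C_X(x)$ has $s$-rank $1$, the element $y$ lies in the product $W_1$ of a single $\gen x$-orbit of simple factors. Write $W=W_1\times W_2$.

{\bf Case 1:}\quad $W_2\ne1$. Suppose that $r\nmid|W_2|$. If $s\ne2$, then $x$ normalises a Sylow $2$-subgroup of $W_2\le C_X(y)$. This has rank at least $2$, contrary to Lemma~\ref{thin}(2). If $s=2$, then $C_X(x)$ has $2$-rank at least $2$, because $|C_{W_2}(x)|$ is even by (S1). Hence $r$ divides $|W_2|$, and the rank condition puts $x$ in a simple factor of $W_2$. No factor centralises $xy$, so $W$ has just two factors. Now $y$ is small in $W_1$. By Lemma~\ref{small} the group $C_{W_1}(y)\le C_X(xy)$ meets one of boundedly many classes of elements of prime order, as required.

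{\bf Case 2:}\quad $W=S^r$ and $x$ permutes the factors cyclically. Then $y=aa^x\cdots a^{x^{r-1}}$ with $a\in S$, and $S\cong C_W(x)$ has $s$-rank $1$. If $b\in C_S(a)$ had prime order other than $s$, the group $\gen{b,x}$ would contradict Lemma~\ref{thin}(2). So $C_S(a)$ is an $s$-group, and Lemma~\ref{small} leaves boundedly many $s$.

Fix $s$. Up to conjugacy this fixes the group $\gen{a,a^x,\dots}$ and its centraliser $N_0$ in $X$. We have $C_X(xy)=\gen x\times C_{N_0}(x)$, so $r\nmid|N_0|$. If $N_0$ is an $s$-group, Lemma~\ref{basic}(4) leaves one component. Otherwise fix a prime $t\ne s$ dividing $|N_0|$. Then $x$ normalises a Sylow $t$-subgroup of $N_0$. By Lemma~\ref{thin}(2), $y$ forms a $\Gamma$-pair with a conjugate of a fixed element of order $t$.

{\bf Case 3:}\quad $W=S$ is simple. We may ignore groups of bounded order. Put $g=xy$.

Let $S$ be alternating. Then $g$ has at most three cycles of each of the lengths $1,r,s,rs$. If $\min(r,s)\le3$, this leaves boundedly many cycle types. Otherwise the rank condition shows that $g$ is an $rs$-cycle, which again leaves boundedly many types, or the product of an $r$-cycle and an $s$-cycle. In the last case say $r>s$. The alternating group on the support of $y$ then contradicts Lemma~\ref{thin}(2).

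Let $S$ be of Lie type, and suppose first that $x\notin S^*$. Then $r\in\sigma\cup\{2,3\}$, and $r\nmid|C_S(y)|$ by the rank condition. If $C_S(y)$ is an $s$-group, Lemma~\ref{narrow}(4), applied with $p=r$, leaves boundedly many classes for $\gen y$. If not, $x$ normalises a non-trivial Sylow subgroup of $C_S(y)$ for another prime, and Lemma~\ref{thin}(2) lets us replace $x$ by an element of $S$.

So assume that $g\in S^*$. If $p_0$ divides $|C_S(g)|$, a unipotent element lies in a $\Gamma$-pair, and (S2) or (S5) applies. Otherwise $g$ is regular semisimple with torus $T$, and $T\cap S$ is cyclic. It is non-trivial, since $|S|$ is large. It suffices to show that $T$ lies in one of boundedly many classes, and by (S2) we may assume that the degree is large.

As $T\cap S$ is cyclic and $g$ is regular, each type of block occurs boundedly often. We are therefore done unless two blocks have parameters $e_1,e_2\ge7$. Put $o_i=2e_i$ if $S$ is symplectic or orthogonal and the $i$-th cyclic group has order $q^{e_i}+1$, and $o_i=e_i$ otherwise. By Zsigmondy's theorem there is $y_i\in T\cap S$, supported on the $i$-th block, of prime order $r_i$ such that $q$ has order $o_i$ modulo $r_i$. In the unitary case read $-q$ for $q$. If $o_1=o_2$ we may take $r_1=r_2$, and then $T\cap S$ is not cyclic. So say $o_1>o_2$. Then $(y_1,y_2)$ is a $\Gamma$-pair, and $y_2$ lies in a group $\mathrm{SL}^\pm(e_2,q)$, $\mathrm{Sp}(2e_2,q)$ or $\Omega^-(2e_2,q)$ acting on the second block. This group centralises $y_1$ and has order prime to $r_1$, contrary to Lemma~\ref{thin}(2).
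\end{proof}

\begin{lemma}\label{twoprimes}
Given primes $r$ and $s$, there are boundedly many thin components in which every pair has orders $r$ and $s$.
\end{lemma}

\begin{proof}
Lemma~\ref{top} deals with those avoiding $\Sol(H)$. Any other such $\Gamma$ avoids a term $M$ of the Fitting series of $\Sol(H)$, but not the next term. By Lemma~\ref{lift}(1) there are boundedly many possibilities for $M$, so fix one and put $X=H/M$. By symmetry we may assume that some $\Gamma$-pair $(x,y)$ has $y\in O_s(X)$.

The group $C_{O_s(X)}(x)$ has rank $1$, so $\gen y\unlhd C_X(x)$ and $C_X(x)/C_X(xy)$ is cyclic. Thus $C_X(x)$ has $r$-rank at most $2$. By Lemmas~\ref{rank2} and~\ref{thin}(3) we may assume that $x$ has type (I) or (II). Since $C_X(xy)$ is an $\{r,s\}$-group, the $r$-part of its order determines $\Gamma$. In type (II) this is $r$.

In type (I) take $x\in Z(R)$. Then $R_x=C_R(y)$ is a Sylow subgroup of $C_X(xy)$, and both $R_x$ and $R/R_x$ are cyclic. If two different subgroups $\gen x$ occur, the corresponding groups $R_x$ meet trivially. Then $R$ is abelian, say of type $(r^\alpha,r^\beta)$ with $\alpha\ge\beta$. It follows that $|R_x|\ge r^\beta$, with equality unless $\gen x$ is the unique subgroup of order $r$ consisting of $r^\beta$-th powers. That one subgroup is covered by Lemma~\ref{thin}(3).
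\end{proof}

\subsection{Two primes in the Fitting subgroup}\label{s:two}

\begin{lemma}\label{caseA}
If two primes divide $|F(H)|$, then boundedly many components contain a pair.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be abelian minimal normal subgroups of coprime orders, and discard the component containing $V_1^\#\cup V_2^\#$. A surviving element of prime order $r$ acts fixed-point-freely on $V_i$ whenever $r\nmid|V_i|$. By Lemma~\ref{fixed}(1), every surviving component $\Gamma$ containing a pair is thin. It also avoids $M=C_H(V_1V_2)$, so $M$ is soluble if there is such a $\Gamma$. Put $X=H/M$.

Suppose that $X$ has a minimal normal $t$-subgroup $B$. It acts faithfully on one of the $V_i$, say on the $p$-group $V_1$. Let $(x,y)$ be a $\Gamma$-pair with $s\notin\{p,t\}$. By Lemma~\ref{fixed}(2), $y$ centralises $B$. Lemma~\ref{thin}(2), applied to $B\gen x$, shows that $(b,y)$ is a $\Gamma$-pair for all $b\in B^\#$. So there are boundedly many such $\Gamma$. In the other components every pair has orders $p$ and $t$, and Lemma~\ref{twoprimes} applies.

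If $F(X)=1$, then $M=\Sol(H)$. If the socle of $X$ is simple, it acts faithfully on one of the $V_i$, say on a $p$-group. By (S6) and Lemma~\ref{fixed}(2), a field automorphism in a $\Gamma$-pair has order $2$, $3$ or $p$. So Lemma~\ref{top} applies.
\end{proof}

\subsection{An abelian chief factor above the Fitting subgroup}\label{s:ab}

\begin{lemma}\label{caseB}
If $P=F(H)$ is a $p$-group and $F(H/P)\ne1$, then boundedly many components contain a pair.
\end{lemma}

\begin{proof}
Let $PA/P$ be a minimal normal subgroup of $H/P$, where $A$ is an elementary abelian $t$-group and $t\ne p$. Put
\[N=N_H(A),\qquad M=C_H(A),\qquad L=N/M.\]
Then $H=PN$, so every element of prime order other than $p$ is conjugate into $N$. As $O_t(H)=1$, there is a chief factor $V$ of $H$ inside $P$ on which $A$ acts faithfully, with $C_V(A)=0$. By \emph{weights} we mean the characters of $A$ occurring in $V\otimes\overline\F_p$. They span the dual of $A$, and by Clifford's theorem their kernels are conjugate.

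If a $p'$-subgroup fixes a non-zero vector of $V\otimes\overline\F_p$, it centralises an element of $P^\#$, so its non-trivial elements are equivalent. Using this and Lemma~\ref{singular}(1), we may discard:
\begin{enumerate}
\item[(a)] the non-trivial elements in the kernels of weights;
\item[(b)] the set $A^\#$ and the non-trivial $t'$-elements of $M$, if $M$ is not a $t$-group;
\item[(c)] the singular elements of order $t$ whose centraliser has $t$-rank at least $3$;
\item[(d)] the elements of order $t$ in $C_H(V)$.
\end{enumerate}
For (d), note that $C_H(V)/P$ and $PA/P$ generate their direct product. So these elements fall under (c), unless $C_H(V)$ has $t$-rank $1$, in which case they generate conjugate subgroups.

In Steps 1 to 5, $x\in N$ is a surviving element of prime order $r\notin\{p,t\}$, with image $\bar x\in L$. We show that these elements form a negligible set.

{\bf Step 1:}\quad \emph{The element $x$ is singular, the group $T=C_L(\bar x)$ is abelian, and every subgroup $E\le N$ of type $(r,r)$ containing $x$ meets $M$ non-trivially.}

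By (b) we have $x\notin M$, so $x$ moves a weight $\chi$. Let $A_0$ be the intersection of the kernels of the $\gen x$-conjugates of $\chi$. The sum of the $\gen x$-orbit of a vector of weight $\chi$ is fixed by $A_0\gen x$. Hence $x$ is singular, and $A_0=1$ by (a). So the dual of $A$ is a cyclic $\gen x$-module. Thus $x$ has distinct eigenvalues on $A$, and $T$ is abelian.

If $E\cap M=1$, the stabiliser of $\chi$ in $E$ is trivial, so $E$ fixes a non-zero vector. Then all elements of $E^\#$ survive and have distinct eigenvalues on $A$. This is impossible, since $|A|>t$ and any two linear characters of $E$ agree on some element of $E^\#$.

{\bf Step 2:}\quad \emph{The elements $x$ with $r\nmid|M|$ form a negligible set.}

By Step 1 the group $N$ has $r$-rank $1$. So $r$ determines the component, and $\bar x$ is small in $L$. If $L$ has an element of order $r_1r_2$, then so has $N$, and the components belonging to $r_1$ and $r_2$ coincide. Apply Lemma~\ref{small}.

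From now on $r$ divides $|M|$. Then $J=C_M(x)$ contains an element $z$ of order $r$. By (b), $z$ is discarded, $C_A(x)=1$, and $J$ is an $\{r,t\}$-group. Since $x\not\approx z$, no non-trivial $r'$-element centralises $\gen{x,z}$.

{\bf Step 3:}\quad \emph{The group $J$ is an $r$-group of rank $1$.}

The element $x$ moves every weight, while $z$ preserves every weight space. If $C_V(z)\ne0$, an orbit sum would be fixed by $\gen{x,z}$. So $C_V(z)=0$ for every choice of $z$, and $J$ has $r$-rank $1$.

The group $B=Z(O_t(J))$ satisfies $B=[B,z]$. So $B\le C_H(V)$ by Lemma~\ref{fixed}(2), and $B=1$ by (d). As $J$ is soluble, it follows that $\gen z\unlhd J$. Suppose that $y\in J$ has order $t$. It acts non-trivially on $\gen z$, so $t\mid r-1$, and $y$ is singular by Lemma~\ref{fixed}(2). Also $y\in M\setminus A$, so (c) forces $|A|=t$. But then $r\mid t-1$, a contradiction.

{\bf Step 4:}\quad \emph{The elements $x$ with a partner $y\in N$ form a negligible set.}

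We have $C_M(xy)=C_J(y)=1$. By Lemma~\ref{lift}(2), $C_N(xy)$ maps isomorphically onto $T$. It has $r$-rank $1$ by Step 1, so $\bar x$ is small in $L$. Let $(x_1,y_1)$ be another such pair, with $\bar x_1\in T$. Then $C_L(\bar x_1)=T$, since both groups are abelian. So $x_1y_1M$ meets $C_N(xy)$, and by Lemma~\ref{lift}(2) the element $x_1y_1$ is conjugate into $C_N(xy)$. Hence $x_1\approx x$, and Lemma~\ref{small} applies.

{\bf Step 5:}\quad \emph{The elements $x$ for which $C_N(x)$ is an $r$-group form a negligible set.}

Here $C_H(x)=C_P(x)C_N(x)$. By Lemma~\ref{singular}(2) it suffices to bound the number of odd primes $r$ that occur. Let $R$ be a Sylow $r$-subgroup of $N$ containing $C_N(x)$.

Suppose that $R\cap M$ is not cyclic. Then it contains a subgroup $U\unlhd R$ of type $(r,r)$, by \cite[III.7.5]{Hu}. By Step 3 we have $C_U(x)=\gen z$, so $U\gen x$ is extraspecial of order $r^3$ and exponent $r$. Take $u\in U\setminus\gen z$, and let $V_0$ be a $U\gen x$-invariant elementary abelian section of $P$. On $[V_0,z]$ both $x$ and $u$ have a fixed space of dimension $\frac1r\dim[V_0,z]$. On $C_{V_0}(z)$ the element $x$ fixes only $0$. Hence $|C_P(x)|$ divides $|C_P(u)|$.

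Let $w\in C_P(x)$ have order $p$. By Step 1 and (b), $C_H(xw)$ has $r$-rank $1$. Moreover $x$ is not an $r$-th power in $H$, because $x\notin C_R(U)$ and $R$ contains a Sylow $r$-subgroup of $C_H(x)$. Therefore $c(xw)$ divides $r|C_P(x)|$, which divides $c(u)$. So $x\approx u$, contrary to (b).

Thus $M$ has cyclic Sylow $r$-subgroups, and $C_M(z)$ has a normal $r$-complement $O$. By Step 3, $x$ acts fixed-point-freely on $O$. So $O$ is nilpotent by Thompson's theorem \cite{Th}, and $z$ is small in $M$. Let $r_1<r$ be another prime occurring in this step. If $M$ had an element of order $rr_1$, then $O$ would have a non-trivial cyclic Sylow $r_1$-subgroup, giving $r\mid r_1-1$. This is impossible, so Lemma~\ref{small} bounds the number of primes.

{\bf Step 6:}\quad Discard all the elements considered above. The surviving elements now have centralisers which are $\{p,t\}$-groups. By Lemma~\ref{singular}(2) we may also discard those of order $t$ which are singular. If $|A|=t$, discard $A^\#$.

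Let $y\in N$ be a surviving element of order $t$. Then $C_P(y)=1$, so $C_H(y)\le N$. By Lemma~\ref{fixed}(1), the centraliser of every partner of $y$ has $t$-rank $1$. Suppose that $C_H(y)$ has a subgroup $Y$ of type $(p,p)$. Some element of $Y^\#$ has a non-trivial fixed point on $A$, which forces $y\in A$. Then $A\ne\gen y$, and some element of $Y^\#$ has a non-trivial fixed point on $A/\gen y$. Its centraliser has $t$-rank at least $2$, a contradiction. So the surviving components containing a pair are thin, and Lemma~\ref{twoprimes} applies.
\end{proof}

\subsection{A non-abelian socle above the Fitting subgroup}\label{s:nonab}

\begin{lemma}\label{caseC}
If $P=F(H)$ is a $p$-group, possibly trivial, and $F(H/P)=1$, then boundedly many components contain a pair.
\end{lemma}

\begin{proof}
If $P=1$, choose $p\nmid|H|$. We may assume that $K=H/P$ is non-trivial, with socle $W=S_1\times\dots\times S_m$. The classes of $p'$-elements of $H$ and of $K$ correspond, and pairs of $p'$-elements lift. So we may apply our terminology to the $p'$-elements of $K$. Below, $x$ has prime order $r\ne p$.

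{\bf Step 1:}\quad \emph{We may assume that every surviving $x$ normalises each $S_i$ and is narrow on it.}

If $m=1$, this is Lemma~\ref{narrow}(1). Let $m\ge2$. In each of $S_1$ and $S_2$ discard two elements of distinct prime orders other than $p$. This discards every $x$ lying in a factor, and hence every $x$ which centralises a factor or is wide on one.

Suppose that $x$ moves a factor $S$. For $a\in S$ of prime order outside $\{r,p\}$, the element $d=aa^x\cdots a^{x^{r-1}}$ is a partner of $x$. If $m>r$, or if $a$ is wide, then $d$ is discarded. So we may assume that $r=m$ and, by (S3), that $S$ does not have large degree.

Suppose that $r$ exceeds both $5$ and the number of classes of elements of order at most $5$ in $S$. Take $|a|\le5$, and let $x$ range over a fixed Sylow $r$-subgroup $R$ of $K$. The group $N_R(S)$ fixes the class $a^S$, so the class $d^W$ does not depend on $x$, and we discard it. Otherwise $r$ is bounded. By (S2), the group $K/W\le\Out(S)\wr\mathrm{Sym}(r)$ has an abelian normal subgroup of bounded index with boundedly many generators. So it has boundedly many classes of elements of order $r$. Since the elements of order $r$ in $xW$ are all conjugate, we may again discard these $x$.

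By Lemma~\ref{narrow}(2), the centraliser of a surviving $x$ is now an $\{r,p\}$-group. It remains to treat the surviving $x$ with a partner $y$ of order $p$. In particular $P\ne1$.

{\bf Step 2:}\quad \emph{There are boundedly many possibilities for $r$.}

Let $S=S_1$ and $r\notin\pi_0$. Let $a\in S$ be the automorphism induced by $x$, and let $\Omega$ be as in Lemma~\ref{narrow}(3). The group $\Omega$ lifts to $C_H(x)$. If $C_P(x)\ne1$, a non-cyclic subgroup of $\Omega$ centralises an element of $C_P(x)^\#$. Then $x$ is equivalent to a wide element, which is not the case. So $C_P(x)=1$, and we identify $C_H(x)$ with $C_K(x)$.

Suppose that $y$ moves $S$, and take a wide $b\in\Omega$. The product of the $\gen y$-conjugates of $b$ is a partner of $y$ in $C_H(x)$ and is wide on $S$, a contradiction. So $y$ normalises $S$. Likewise $C_\Omega(y)$ contains no wide element, so it equals $\gen a$. Thus $C_S(y)$ has $r$-rank $1$, and Lemma~\ref{narrow}(4) applies.

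{\bf Step 3:}\quad Fix $r$. By Lemma~\ref{singular}(2) we may discard the surviving singular elements of order $r$. Then $C_H(x)\cong C_K(x)$, and by Lemma~\ref{fixed}(1) the group $C_K(xy)\cong C_H(xy)$ has $r$-rank $1$ for every partner $y$ of $x$. If $m=1$, Lemma~\ref{narrow}(4) finishes the proof.

Let $m\ge2$. By Lemma~\ref{narrow}(2), each $C_{S_i}(x)$ has an element of order $r$, and $x$ lies in no single factor. An element of order $p$ in some $C_{S_i}(x)$ would therefore be a partner violating the rank condition. So $C_W(x)$ is an $r$-group. As $C_W(xy)\ne1$ by Lemma~\ref{lift}(1), we get $x\in W$. All coordinates of $x$ are non-trivial, so the rank condition shows that $y$ permutes the factors transitively.

Hence $C_K(y)$ has a normal subgroup $C_W(y)\cong S_1$. Its Sylow $r$-subgroups have rank $1$, so $r$ is odd and they are cyclic. A group with cyclic Sylow $r$-subgroups and a normal subgroup of index $r$ has a normal $r$-complement. It follows that $r\nmid|C_K(y):C_W(y)|$. Thus $c(xy)$ is an $\{r,p\}$-number with $r$-part $|S_1|_r$, and by Lemma~\ref{basic}(4) all these elements lie in one component.
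\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{pure} bounds the number of components containing no pair. The group $H$ satisfies the hypothesis of one of Lemmas~\ref{caseA}, \ref{caseB} and~\ref{caseC}, which bounds the number of the others.
\end{proof}

\end{document}
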